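\documentclass{amsart}
\usepackage{amsmath,amssymb,combelow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb{C}}
\def\BN{\mathbb{N}}
\def\BZ{\mathbb{Z}}
\def\CV{\mathcal{V}}
\def\oCS{\mathring{\mathcal{S}}}
\def\bn{\boldsymbol{n}}
\def\bm{\boldsymbol{m}}
\def\wA{\widehat{A}}
\def\fgl{\mathfrak{gl}}
\def\eps{\varepsilon}
\def\Sym{\operatorname{Sym}}
\def\hgt{\operatorname{ht}}
\def\In{\operatorname{in}}
\def\Out{\operatorname{out}}

\begin{document}

\title{Scary Wheels of Every Size (and Quiver Mutations)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a complete and irredundant list of wheel conditions for the shuffle algebras of affine decorated Dynkin diagrams of super types $A,B,C,D$. This removes the non-special hypothesis from the description of these algebras due to Negu\cb t and Tsymbaliuk. A special diagram turns out to need infinitely many wheels. In particular, the conjectured shuffle realization of quantum toroidal $\fgl_{n|n}$ is false for every $n\geq 2$. We prove a corrected version, which involves vanishing conditions of unbounded order. Our main tool applies to arbitrary quivers: new wheel conditions are detected by a local cohomology module, and this module can be followed through quiver mutations.
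\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Fix $q\in\BC^\times$, not a root of unity. Let $\Gamma$ be a quiver whose vertices $i\in I$ are called \emph{colors}, and whose arrows each carry a non-zero integer $e$, called the \emph{step} (the parameter of the arrow is $q^e$). Put
$$
\zeta_{ij}(x)=\frac{\prod_{i\to j}(1-xq^{e})}{(1-x)^{\delta_{ij}}}.
$$
For $\bn\in\BN^I$, let $\CV_{\bn}$ be the ring of Laurent polynomials in $z_{i1},\dots,z_{in_i}$ ($i\in I$) that are symmetric in the variables of each color. The \emph{small shuffle algebra} $\oCS=\bigoplus_{\bn}\oCS_{\bn}$ is spanned by the elements
\begin{equation}\label{eq:span}
\Sym\Big[z_1^{k_1}\cdots z_r^{k_r}\prod_{a<b}\zeta_{i_ai_b}(z_a/z_b)\Big],
\end{equation}
where $z_a$ has color $i_a$. It is the image of the pre-quantum loop algebra $\widetilde{\mathbf U}^+$, which has generators $e_{i,k}$ and only quadratic relations \cite[\S 2.1]{NT}. We write $K^+$ for the kernel, so the half quantum loop algebra is $\widetilde{\mathbf U}^+/K^+\simeq\oCS$. Each $\oCS_{\bn}$ is an ideal of $\CV_{\bn}$. The monomial normalizations of $\zeta_{ij}$ used for superalgebras do not affect this ideal, and we omit them.

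A shuffle realization asks for the conditions that cut out $\oCS$. Negu\cb t and Tsymbaliuk \cite{NT} found them in finite super types $B,C,D$, and for the affine diagrams that they call non-special. They left the special diagrams open. For quantum toroidal $\fgl_{n|n}$ they conjectured that two extra wheels suffice \cite[\S 1.3 and Theorem 3.3]{NT}. The present paper treats special and non-special diagrams together.

\subsection{Decorated Dynkin diagrams}

Fix a parity sequence $(s_1,\dots,s_N)\in\{\pm1\}^N$. Let $(\eps_j,\eps_l)=s_j\delta_{jl}$, and let $\alpha_i=\eps_i-\eps_{i+1}$ for $1\le i<N$.

\begin{itemize}
\item In \emph{type $\wA$} we take $N\geq4$, $I=\BZ/N\BZ$, $\alpha_0=\eps_N-\eps_1$ and $\eta_L=\eta_R=0$.

\item For an \emph{extended diagram} we take $I=\{0,\dots,N\}$ and $\eta_L,\eta_R\in\{\pm\frac12,\pm1\}$. We assume $N\geq3$, and $N\geq4$ if $|\eta_L|=|\eta_R|=1$. The right \emph{head} is given by the table
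$$
\begin{array}{c|cccc}
\eta_R & s_N/2 & -s_N/2 & -s_N & s_N\\ \hline
\text{head} & B1 & B2 & C & D\\
\alpha_N & \eps_N & \eps_N & 2\eps_N & \eps_{N-1}+\eps_N
\end{array}
$$
The left head and $\alpha_0$ are obtained from $\eta_L$ and $s_1$ by the mirror symmetry $i\mapsto N-i$, $\eps_j\mapsto-\eps_{N+1-j}$.
\end{itemize}

The quiver $\Gamma$ has an arrow $i\to j$ of step $(\alpha_i,\alpha_j)$ whenever this number is non-zero. The one exception is a head $B2$, where $N$ has two loops, of steps $2s_N$ and $-s_N$. A color without loops is \emph{isotropic}. The right head consists of the color $N$ in types $B,C$, and of the \emph{fork} $\{N-1,N\}$ in type $D$. The colors outside the heads form the \emph{body}. Everything we say about the right head also applies to the left one.

Set $h_j=-\eta_L+s_1+\dots+s_j$. We call $\Gamma$ \emph{special} if $h_N=\eta_R$. This agrees with \cite[Definition 5.1]{NT}, and in type $\wA$ it singles out $\fgl_{n|n}$ with $N=2n$. Our list contains all extended diagrams of \cite{NT}, and the finite type diagrams occur as subdiagrams. For $\fgl_{n|n}$, the second toroidal parameter of \cite{NT} is removed by rescaling the variables of color $i$ by its $h_i$-th power, so nothing is lost by omitting it.

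\subsection{Wheels}\label{sub:wheels}

The \emph{covering quiver} of $\Gamma$ has vertices $(i,y)\in I\times\BZ$, and an arrow $(i,y)\to(j,y+e)$ for each arrow $i\to j$ of step $e$. It has no loops or $2$-cycles. Let $a_{uv}$ be its number of arrows from $u$ to $v$.

A \emph{vector} $d$ is a finitely supported function from the vertices to $\BN$. We think of it as a collection of $|d|=\sum d_v$ variables, and call it \emph{thin} if all $d_v\le1$. We encode $d$ by the Laurent polynomials $d_i=\sum_y d_{(i,y)}t^y$, and put $\bn(d)=(d_i(1))_{i\in I}$. Vectors are considered up to a common shift of the levels $y$, possibly by a half-integer. Let $[k]=t^{k-1}+t^{k-3}+\dots+t^{1-k}$.

The loop at a non-isotropic color (for a head $B2$, the loop of step $2s_N$) lifts to infinite paths, which we call \emph{lines}. A vertex outside a line but adjacent to it closes up one segment of the line into an oriented cycle.

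\begin{definition}\label{def:wheels}
The following vectors are called \emph{wheels}.

\smallskip\noindent\emph{Short wheels:}
\begin{itemize}
\item the \emph{Serre wheels}, i.e.\ the cycles just described (they have length $3$ or $4$);
\item the \emph{squares} $d_j=[2]$, $d_l=d_{l'}=1$, where $j$ is isotropic and is joined to $l,l'$ with steps $1,-1$;
\item the two triangles $(d_{N-2},d_{N-1},d_N)=(1,t^{\pm1},t^{\mp1})$ at an isotropic fork;
\item at a head $C$ with $N-1$ isotropic, the \emph{hexagon} $(d_{N-2},d_{N-1},d_N)=([2],[3],1)$ if $N-2$ is isotropic. If $N-2$ is not isotropic, we take instead the \emph{scary wheels}, which have in addition $d_l=1$ for one neighbor $l\neq N-1$ of $N-2$.
\end{itemize}

\noindent\emph{Towers}, for special $\Gamma$ and all $k\geq1$:
\begin{itemize}
\item in type $\wA$, the vectors $[k]w^\pm$, where $w^\pm_i=t^{\mp h_i}$;
\item for extended diagrams, the vectors $[k]w$, where $w_i=1$ if $i$ lies in a head of type $C$ or $D$, and $w_i=t^{h_i}+t^{-h_i}$ otherwise.
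\end{itemize}

\noindent\emph{Sporadic wheels}, for special $\Gamma$ with $N=4$ and all $k\geq1$:
\begin{itemize}
\item in type $\wA$, we list the colors cyclically, starting from any isotropic one. We take $Y_k=([k+1],[k],[k+1],[k])$ if all colors are isotropic. Otherwise we take $Z_k=([k+2],[k+1],[k],[k+1])$ and $Y'_1=([2],1,[2],1)$;
\item with two heads $C$, we take $X_2=(1,[3],[2],[3],1)$ if the color $1$ is isotropic, and $X_4=(1,[3],[4],[3],1)$ otherwise.
\end{itemize}
\end{definition}

For a vector $d$, let $V_d$ be the ring of polynomials in $x_{v,1},\dots,x_{v,d_v}$ that are symmetric in the variables at each vertex $v$. Let $S_d\subset V_d$ be the homogeneous ideal spanned by
\begin{equation}\label{eq:localspan}
\Sym\Big[x_1^{k_1}\cdots x_r^{k_r}\prod_{a<b}(x_b-x_a)^{a_{v_av_b}-\delta_{v_av_b}}\Big]
\end{equation}
for all orderings $x_1,\dots,x_r$ of the variables, where $x_a$ sits at $v_a$. Finally, put
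$$
\chi(d)=\sum_v d_v^2-\sum_{u,v}a_{uv}d_ud_v,\qquad \nu(d)=-\chi(d)/2.
$$

\begin{definition}
Let $d$ be a wheel, and let $E\in\CV_{\bn}$ with $\bn\geq\bn(d)$. For each vertex $v=(i,y)$, substitute $zq^y\exp(x_{v,1}),\dots,zq^y\exp(x_{v,d_v})$ for $d_v$ of the variables of color $i$, and expand in the $x$'s. The \emph{wheel condition} at $d$ requires the homogeneous components of degree $\le\nu(d)$ to lie in $S_d$, for all values of $z$ and of the remaining variables.
\end{definition}

\subsection{Shuffle realizations}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any of the diagrams above, special or not.
\begin{enumerate}
\item[(a)] $\oCS$ consists of the Laurent polynomials that satisfy all wheel conditions.
\item[(b)] No wheel can be omitted. For each wheel $d$, some element of $\CV_{\bn(d)}$ satisfies all the other wheel conditions but not the one at $d$.
\item[(c)] Unless $d$ is a tower for a diagram with heads of types $C,D$, the condition at $d$ says that $E$ vanishes to order $\nu(d)+1$ at the wheel. That is, all the components of degree $\le \nu(d)$ are zero.
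\end{enumerate}
\end{theorem}

In every case, once the conditions at smaller wheels hold, the wheel $d$ adds exactly one linear equation, on the component of degree $\nu(d)$ (Theorem \ref{thm:class}). The towers excluded in (c) can have repeated vertices. We do not know whether their conditions are also equivalent to plain vanishing.

For non-special $\Gamma$ only short wheels occur, and we recover the shuffle algebras of \cite{NT} by an independent argument. Note that by (b), a scary wheel must be imposed even when its color $l$ lies in the opposite head. This can happen only for $N\le4$.

\begin{corollary}\label{cor:gl}
Let $\Gamma$ be of type $\wA$, corresponding to $\fgl_{n|n}$, and let $N_0$ be its number of non-isotropic colors. For $n\geq3$, an element $E$ lies in $\oCS$ if and only if it vanishes at the Serre wheels and the squares, and it vanishes to order
$$
1+\frac{(k-1)(N+N_0)}2\qquad\text{at}\qquad z_{ia}=zq^{2a\mp h_i}\quad(i\in I,\ 1\le a\le k)
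$$
for both signs and all $k\geq1$. For $n=2$ one must add the sporadic wheels.

The conjecture of \cite{NT} keeps only the Serre wheels, the squares and $k=1$. It is false for all $n\geq2$ and all parity sequences: the map from the quantum toroidal algebra defined there to the conjectured shuffle algebra is neither surjective nor injective.
\end{corollary}

The smallest counterexample is visible by hand. For the parity sequence $(1,-1,1,-1)$, the tower $[2]w^+$ consists of two cycles $a_0\to a_1\to a_2\to a_3\to a_0$ and $b_0\to b_1\to b_2\to b_3\to b_0$, joined by a third cycle $a_0\to b_3\to a_2\to b_1\to a_0$. Every ordering of the vertices has a forward arrow in each of the three cycles. Hence every element \eqref{eq:localspan} has degree at least $3$. Yet the quadratic polynomial $(x_{a_0}-x_{a_2})(x_{b_1}-x_{b_3})$ vanishes along all seven oriented $4$-cycles of this quiver.

The theorem also locates the defining relations of the quantum loop algebra, although we do not write them in closed form.

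\begin{corollary}\label{cor:rel}
The ideal $K^+$ is generated by its components in the horizontal degrees $\bn(d)$ of the wheels, and none of these degrees is redundant. Thus $K^+$ is generated in finitely many horizontal degrees if and only if $\Gamma$ is non-special.
\end{corollary}

\subsection{Historical analysis}

Wheel conditions go back to Feigin--Odesskii \cite{FO} and Enriquez \cite{E}. Finite super type $A$ was settled in \cite{T}, and toroidal $\fgl_{m|n}$ with $m\neq n$ in \cite{N2}. The closest work is \cite{NT}, to which the diagrams, the short wheels, the wheels $w^\pm$ and three examples of the wheel $w$ are due. Its proofs rest on residue calculations. The subsequent paper \cite{N3} keeps the non-special hypothesis. In the Drinfeld--Jimbo setting, Yamane \cite{Y} already found that affine $A(n,n)$ needs infinitely many relations, and the towers may be viewed as a loop analogue of this fact.

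Several of our tools are borrowed. The rings $V_d$ form the cohomological Hall algebra of \cite{KS}, and mutation is that of \cite{FZ}. The isomorphism in the proof of Proposition \ref{prop:mut} is modeled on Lusztig's symmetries \cite{L} and on the duality of Grassmannians. Using odd reflections to bound the degrees of relations is an idea from \cite{Y,A}, and odd reflections appear as Seiberg dualities of quivers in \cite{B}. The sequence of mutations along a cycle in Subsection \ref{sub:circuits} is known in cluster theory; see \cite{ILP,I,MOT} and the references there. What we add is the control of wheel conditions under mutation, and the resulting classification.

\subsection{Outline of the paper}

\begin{itemize}
\item In Section \ref{sec:mut}, we study the ideals $S_d$ for arbitrary quivers.
\item In Section \ref{sec:class}, we classify the vectors that carry a new condition.
\item In Section \ref{sec:global}, we prove Theorem \ref{thm:main} and its corollaries.
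\end{itemize}

\section{Mutations for arbitrary quivers}\label{sec:mut}

In this section, $Q$ is any locally finite quiver without loops or $2$-cycles. We define $V_d$, $S_d$ and $\chi(d)$ as above. They depend only on the full subquiver on the support of $d$. Let $e_v$ be the vector with a single variable, at $v$. The shuffle product $*$ on $\bigoplus V_d$ has the kernel appearing in \eqref{eq:localspan}, and $\bigoplus S_d$ is the subalgebra generated by the $V_{e_v}$. The \emph{weight} of a homogeneous $f\in V_d$ is $\deg f+\chi(d)/2$.

\subsection{Essential vectors}

Let $\partial$ be the sum of all partial derivatives, and let $\bar x$ be the average of all variables. Since $\partial$ preserves $S_d$ and $\partial\bar x=1$, we have $V_d=V_d^0[\bar x]$ and $S_d=S_d^0[\bar x]$, where the superscript $0$ denotes the kernel of $\partial$. Let
$$
T_d\subset V_d^0/S_d^0
$$
be the submodule of elements killed by a power of the irrelevant ideal. These are the polynomials that belong to $S_d$ away from the small diagonal, taken modulo $S_d$.

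We write $H^p$ for local cohomology at the irrelevant ideal. It can be computed over any graded ring over which the module is finite. For $|d|\geq2$ put
$$
D(d)=H^2(S_d),
$$
graded by weight. We set $D(d)=0$ if $d$ has a negative entry, and we call $d$ \emph{essential} if $D(d)\neq0$. If $|d|\geq3$, then $V_d$ has depth at least $3$, and therefore
\begin{equation}\label{eq:DT}
D(d)=H^1(V_d/S_d)=T_d\otimes\bar x^{-1}\BC[\bar x^{-1}].
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A finitely generated torsion-free graded $V_c$-module with a compatible action of $\partial$ has depth at least $\min(2,|c|)$.
\item[(b)] If the support of $d$ has no oriented cycle, then $S_d=V_d$. In particular, if $|d|=2$, then $D(d)$ has weights $\le-1$.
\item[(c)] If $d$ is essential and $|d|\geq3$, then its support is connected and contains an oriented cycle.
\item[(d)] If $d$ is a thin chordless oriented cycle, then $T_d=\BC$ in weight $0$, and $S_d$ has lowest weight $1$.
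\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module equals $M^0[\bar x]$, where $M^0$ is torsion-free over a polynomial ring in $|c|-1$ variables.

(b) Order the variables so that all arrows point backwards and the variables at each vertex are consecutive. Then \eqref{eq:localspan} produces all products of Schur polynomials. If $|d|=2$, then either $V_d$ has generators of degrees $1,1$ and $\chi(d)\le2$, or it has generators of degrees $1,2$ and $\chi(d)=4$.

(c) If the support splits into two parts with no arrows between them, then $S_{d'+d''}=S_{d'}\otimes S_{d''}$. This has depth at least $3$ by (a). The second claim follows from (b).

(d) Every ordering has a forward arrow, and each arrow is the only forward one in some ordering. So $S_d$ is the ideal of the diagonal, while $\chi(d)=0$.
\end{proof}

\subsection{Mutation}

The quiver $\mu_vQ$ is obtained by adding an arrow $u\to u'$ for each path $u\to v\to u'$, reversing the arrows at $v$, and canceling $2$-cycles. Put
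$$
\In_v(d)=\sum_ua_{uv}d_u,\qquad\Out_v(d)=\sum_ua_{vu}d_u,\qquad m_v(d)=\min(\In_v(d),\Out_v(d)).
$$
The vector $\mu_vd$ is obtained by replacing $d_v$ with $m_v(d)-d_v$. We call $d$ \emph{balanced} at $v$ if $\In_v(d)=\Out_v(d)$. We call it \emph{balanced} if this holds at all vertices, including those outside its support. Mutation preserves the latter property.

\begin{proposition}\label{prop:mut}
Suppose that $d$ has at least two variables away from $v$. Let $d^*=\mu_vd$, and mark objects attached to $\mu_vQ$ with a star.
\begin{enumerate}
\item[(a)] Either $D(d)$ embeds in $D^*(d^*)$ preserving weights, or $d^*-je_v$ is essential for $\mu_vQ$ for some $j\geq1$.
\item[(b)] Suppose that $D^*(d^*+je_v)$ has weights $\le-1$ for all $j\in\BZ$. Then so does $D(d+je_v)$ for all $j$, and the weight $-1$ parts of $D(d)$ and $D^*(d^*)$ are isomorphic.
\item[(c)] If $d$ is balanced at $v$ and $d_v,d_v^*\in\{0,1\}$, then $S_d$ and $S^*_{d^*}$ have the same lowest weight.
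\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be the part of $d$ away from $v$, and write $(c,k)=c+ke_v$. Put $a=\In_v(d)$ and $b=\Out_v(d)$. Reversing all arrows does not change the ideals $S_d$, so we may assume $b\le a$.

\smallskip\noindent\emph{Step 1: a filtration.}
Let $R=V_c$, and let $P\supset R$ be the ring of all polynomials in the variables of $c$. Given an ordering $\pi=(x_1,\dots,x_r)$ of these variables, with $x_l$ at the vertex $u_l$, put
$$
A_l=(x-x_l)^{a_{u_lv}},\qquad B_l=(x_l-x)^{a_{vu_l}},\qquad A=\prod_lA_l,\qquad B=\prod_lB_l.
$$
For each $l$, at least one of $A_l,B_l$ equals $1$. The polynomials $A,B\in R[x]$ are coprime, of degrees $a,b$, and do not depend on $\pi$. We write $A_{<l}$, $B_{>l}$ and so on for partial products.

Multiplication by the Vandermonde determinant identifies $V_{(c,k)}$ with $\bigwedge^k_RR[x]$. Up to sign, left (respectively right) multiplication by $p(x)\in V_{e_v}$ becomes the wedge product with $pB$ (respectively $pA$). Let $\zeta_\pi$ be the kernel in \eqref{eq:localspan} for $\pi$. Let $J_\pi\subset P[x]$ be the ideal generated by $g_l=A_{\le l}B_{>l}$, $0\le l\le r$. Inserting $k$ variables at $v$ into $\pi$ in all possible ways gives
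$$
S_{(c,k)}=\sum_\pi\Sym\big(\zeta_\pi\cdot\textstyle\bigwedge^kJ_\pi\big).
$$
Here $\bigwedge^kJ_\pi$ stands for its image in $\bigwedge_P^kP[x]$, and $\Sym$ acts on the variables of $c$.

Since $g_0=B$, we have $J_\pi=BP[x]\oplus\bar J_\pi$, where $\bar J_\pi$ consists of polynomials of degree $<b$ in $x$. We identify such polynomials with $P[x]/B$. Division by $B$ is defined over $R$, so it commutes with $\Sym$. Hence
\begin{equation}\label{eq:dec}
S_{(c,k)}\simeq\bigoplus_{j\geq0}V_{je_v}\otimes\bar S_{k-j},\qquad
\bar S_k=\sum_\pi\Sym\big(\zeta_\pi\cdot\textstyle\bigwedge^k\bar J_\pi\big)\subset\bigwedge^k_R(R[x]/B).
\end{equation}
It follows that the ideals $F^j=V_{je_v}*S_{(c,k-j)}$ filter $S_{(c,k)}$, with quotients $F^j/F^{j+1}\simeq V_{je_v}\otimes\bar S_{k-j}$. The ring $V_{(c,k)}$ acts on this quotient through its finite extension $V_{je_v}\otimes V_{(c,k-j)}$.

Each $\bar S_k$ is finite and torsion-free over $R$, so it has depth at least $2$ by Lemma \ref{lem:basic}(a). Therefore $H^p(F^j)=0$ for $p<j+2$. The long exact sequences for $F^2\subset F^1\subset F^0$ now give an exact sequence
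\begin{equation}\label{eq:seq}
0\to D(c,k)\to H^2(\bar S_k)\to H^1(V_{e_v})\otimes H^2(\bar S_{k-1}).
\end{equation}
The product $V_{e_v}\otimes V_{(c,k-1)}\to V_{(c,k)}$ shifts weights by $(b-a)/2\le0$, and $H^1(V_{e_v})$ has weights $\le-\frac12$. So on elements of weight $\omega$, the last map of \eqref{eq:seq} only involves the weights $\geq\omega+\frac12$ of $H^2(\bar S_{k-1})$.

\smallskip\noindent\emph{Step 2: duality.}
Canceling a $2$-cycle between $u$ and $u'$ divides each ideal $S_d$ by $\prod_{i,j}(x_{u,i}-x_{u',j})$ and preserves weights. We may therefore work with $\mu_vQ$ before cancellation. For this quiver, $A_l$ and $B_l$ are interchanged up to sign, and $\zeta_\pi$ is multiplied by
$$
\delta_\pi=\prod_{l<l'}(x_{l'}-x_l)^{a_{u_lv}a_{vu_{l'}}}.
$$
We repeat Step 1 using right multiplication, which now involves $B$. This gives modules $\bar J^*_\pi\subset P[x]/B$ and $\bar S_k^*$, and a starred version of \eqref{eq:seq} with the same weight estimate. We claim that there are weight-preserving isomorphisms of $R$-modules
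\begin{equation}\label{eq:dual}
\bar S_k\simeq\bar S^*_{b-k}.
\end{equation}

If $B_l=1$, then $g_l$ is a multiple of $g_{l-1}$. Otherwise $B_lg_l=g_{l-1}$. From this and its mirror image, the $P$-modules $\bar J_\pi$ and $\bar J_\pi^*$ are spanned respectively by
$$
f_{l,j}=x^jA_{<l}B_{>l}\qquad\text{and}\qquad f^*_{l,j}=x^jB_{<l}A_{>l}\qquad(1\le l\le r,\ 0\le j<\deg B_l).
$$
Consider the pairing
$$
(f,f^*)=\sum_{B(x)=0}\operatorname{Res}\frac{ff^*}{AB}\,dx
$$
on $\operatorname{Frac}(P)[x]/B$. It is non-degenerate and is defined over $\operatorname{Frac}(R)$.

If $l<l'$, then $B$ divides $f_{l,j}f^*_{l',j'}$, so $(f_{l,j},f^*_{l',j'})=0$. If $l\geq l'$, then $A$ divides this product, so the pairing lies in $P$. If $l=l'$, the pairing is the residue of $x^{j+j'}/B_l$, and these numbers form a unimodular block. Thus $\bar J_\pi$ and $\bar J^*_\pi$ are dual lattices, with the $f_{l,j}$ and $f^*_{l,j}$ as bases.

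The elements $x^jB_{>l}$ form a basis of $P[x]/B$. In this basis the $f_{l,j}$ have a block triangular matrix, whose $l$-th diagonal block is multiplication by $A_{<l}$ on $P[x]/B_l$. Its determinant is $\delta_\pi$. Hence $\bigwedge^b\bar J_\pi=P\delta_\pi\cdot\mathrm{vol}$, where $\mathrm{vol}=1\wedge x\wedge\dots\wedge x^{b-1}$.

Define an isomorphism $\Phi\colon\bigwedge^k\to\bigwedge^{b-k}$ over $\operatorname{Frac}(R)$ by $(\beta,\Phi\alpha)\,\mathrm{vol}=\alpha\wedge\beta$. The previous two paragraphs give
$$
\Phi\big(\textstyle\bigwedge^k\bar J_\pi\big)=\delta_\pi\bigwedge^{b-k}\bar J^*_\pi.
$$
The map $\Phi$ is independent of $\pi$ and commutes with $\Sym$, so it induces \eqref{eq:dual}. The pairing has degree $1-a-b$. After removing the Vandermonde determinants, $\Phi$ therefore raises degrees by $a(b-k)$. Meanwhile $\chi$ drops by $2a(b-k)$, so weights are preserved.

\smallskip\noindent\emph{Step 3: conclusion.}
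Let $k=d_v$, so that $d^*=(c,b-k)$. If $k>b$, then $\bar S_k=0$ and $D(d)=0$.

Suppose that no $(c,k')$ with $k'<b-k$ is essential for $\mu_vQ$. The starred sequence \eqref{eq:seq} shows inductively that $H^2(\bar S^*_{k'})=0$ for all such $k'$. So $D^*(d^*)=H^2(\bar S^*_{b-k})\simeq H^2(\bar S_k)\supset D(d)$, which proves (a).

In (b), the starred sequence shows inductively that every $H^2(\bar S^*_{k'})$ has weights $\le-1$. By \eqref{eq:dual}, so does every $H^2(\bar S_{k'})$. The last maps of both sequences then vanish in weight $-1$, which proves (b).

For (c), it suffices by \eqref{eq:dual} and symmetry to show that $S_{(c,k)}$ and $\bar S_k$ have the same lowest weight. This is clear for $k=0$. For $k=1$ we have $S_{(c,1)}=\bar S_1\oplus B\,\BC[x]S_c$. Since $a=b\geq1$, the module $\bar S_1$ contains $(A\pm B)S_c$ for a suitable sign. This is non-zero and has the same lowest weight as $BS_c$.
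\end{proof}

\begin{definition}
Let $W$ be a set of vertices such that $d$ has at least two variables outside $W$. Suppose that a sequence of mutations at vertices of $W$ takes $(Q,d)$ to $(Q^*,d^*)$. A \emph{shadow} of $d$ is an essential vector $d'\le d^*$ for $Q^*$ that agrees with $d$ outside $W$. We write $d\rightsquigarrow d^*$ if either $D(d)$ embeds in $D^*(d^*)$ preserving weights, or there is a shadow different from $d^*$.
\end{definition}

If $d$ is essential and $d\rightsquigarrow d^*$, then $d$ has a shadow. Proposition \ref{prop:mut}(a) says that $d\rightsquigarrow\mu_vd$. The same holds for mutation at all vertices of a set $W$ with no arrows among them, because the numbers $m_v$ for $v\in W$ depend only on the entries outside $W$. Here $W$ may be infinite, since a mutation with $m_v(d)=d_v=0$ does not change the quiver on the support.

\subsection{Circuits}\label{sub:circuits}

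A \emph{circuit} is a thin vector $w=e_{v_1}+\dots+e_{v_\ell}$, $\ell\geq2$, with two properties.
\begin{itemize}
\item The arrows between its vertices are exactly $v_j\to v_{j+1}$ for $j\in\BZ/\ell\BZ$. For $\ell=2$ these two arrows are understood to cancel.
\item Every other vertex $u$ sends as many arrows to $w$ as it receives from $w$.
\end{itemize}
For such a vertex $u$, let $\gamma_u\colon\BZ/\ell\BZ\to\BN$ be the function with minimum $0$ and
$$
\gamma_u(j)-\gamma_u(j-1)=a_{uv_j}-a_{v_ju}.
$$
We regard $j$ as the edge $v_j\to v_{j+1}$. If $u$ closes up a single arc of $w$ into a cycle, then $\gamma_u$ is the indicator function of that arc. Put
$$
\gamma_j(d)=\sum_ud_u\gamma_u(j),\qquad\kappa_j(d)=\gamma_j(d)-d_{v_j}-d_{v_{j+1}},\qquad\kappa(d)=\min_j\kappa_j(d).
$$
Note that
\begin{equation}\label{eq:bal}
\In_{v_j}(d)-\Out_{v_j}(d)=\kappa_j(d)-\kappa_{j-1}(d).
\end{equation}

\begin{proposition}\label{prop:circuit}
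Suppose that $d$ has at least two variables outside the circuit $w$. Then some sequence of mutations at vertices of $w$ preserves $Q$, up to renaming two vertices, and gives $d\rightsquigarrow d+\kappa(d)w$.
\end{proposition}

\begin{proof}
We use induction on $\ell$. For $\ell=2$, mutate at $v_1$ and $v_2$ and swap their names. The arrows created by the two mutations cancel, so we recover $Q$. Both $m_{v_1}(d)$ and $m_{v_2}(d)$ equal $\min(\gamma_0(d),\gamma_1(d))$, so $d$ becomes $d+\kappa(d)w$.

Let $\ell\geq3$. Number the vertices so that $\kappa:=\kappa(d)=\min(\kappa_0(d),\kappa_1(d))$, and put $v=v_1$ and $d^*=\mu_vd$. In $\mu_vQ$, the vector $w-e_v$ is a circuit with one new edge $v_\ell\to v_2$. On the old edges, the functions $\gamma_u$ are unchanged and $\gamma_v=0$. On the new edge, $\gamma_u$ takes the value $\min(\gamma_u(0),\gamma_u(1))$ and $\gamma_v=1$.

With $g=\sum_ud_u\min(\gamma_u(0),\gamma_u(1))$, we have
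$$
\In_v(d)+g=d_{v_\ell}+\gamma_1(d),\qquad\Out_v(d)+g=d_{v_2}+\gamma_0(d).
$$
So the new edge has $\kappa_j(d^*)=d^*_v+g-d_{v_\ell}-d_{v_2}=\kappa$. We conclude that
\begin{equation}\label{eq:step}
\begin{gathered}
w_v=\In_v(w)=\Out_v(w)=1,\quad w-e_v\text{ is a circuit of }\mu_vQ,\\
\kappa(\mu_vd)=\kappa\text{, and this minimum is attained on an edge with }\gamma_v=1.
\end{gathered}
\end{equation}

Now mutate at $v$, apply the induction hypothesis, and mutate at $v$ again. This recovers $Q$ and takes $d$ to $d+\kappa w$. If the embedding alternative holds at all three stages, we are done.

Otherwise, suppose that $d^*-\delta e_v$ is essential for some $\delta\geq0$. By \eqref{eq:step}, $\kappa(d^*-\delta e_v)\le\kappa-\delta$. So this vector has a shadow $d''$ with $d''_v=d_v^*-\delta$ and $d''\le d+(\kappa-\delta)w$ at the other vertices of $w$. Mutating back, we obtain an essential $d'$ that agrees with $d''$ away from $v$ and satisfies
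$$
d'_v\le m_v(d'')-d''_v\le\big(m_v(d)+\kappa-\delta\big)-(d^*_v-\delta)=d_v+\kappa.
$$
Thus $d'$ is a shadow of $d$. If the embedding alternative first fails at the first stage, we can take $\delta>0$. If it first fails at a later stage, we take $\delta=0$ and use the smaller shadow provided by that stage. In either case $d'\neq d+\kappa w$.
\end{proof}

\begin{remark}\label{rem:step}
The last two paragraphs of the proof use only \eqref{eq:step}. So $d\rightsquigarrow d+\kappa w$ holds whenever \eqref{eq:step} does, even if $w$ itself is not a circuit.
\end{remark}

\section{Classification of wheels}\label{sec:class}

We return to the covering quivers of our diagrams. The goal of this section is the following result.

\begin{theorem}\label{thm:class}
Let $|d|\geq3$. Then $T_d=0$ unless $d$ is a wheel. If $d$ is a wheel, then $T_d$ is one-dimensional and has weight $0$, that is, degree $\nu(d)$. If moreover $d$ is not a tower with heads of types $C,D$, then $S_d$ has lowest weight $1$.
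\end{theorem}

Inequalities between Laurent polynomials are meant coefficientwise.

\subsection{Lines and odd reflections}

\begin{lemma}\label{lem:line}
Let $d$ be essential with $|d|\geq3$, and not a Serre wheel. Let $\cdots\to v_j\to v_{j+1}\to\cdots$ be a line. Then $d_{v_j}+d_{v_{j+1}}\le\gamma_j(d)$ for all $j$, where $\gamma_j(d)$ counts the variables outside the line whose segment contains the edge $j$. In particular, for a non-isotropic color $i$ in the body,
\begin{equation}\label{eq:anti}
[2]\,d_i\le\sum_{j\neq i}\big[\,|(\alpha_i,\alpha_j)|\,\big]\,d_j,\qquad\text{where }[0]=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that at most one variable lies outside the line. By Lemma \ref{lem:basic}(c), the support then contains exactly one oriented cycle, and this cycle is a Serre wheel. Proposition \ref{prop:mut}(a) gives $d_v\le m_v(d)$ for all $v$. So the support has no source or sink, and it equals the cycle. Going around the cycle from the outside variable, we get $d_v=1$ everywhere. This case was excluded.

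So at least two variables lie outside the line. Take a long segment of the line, whose ends are far from the support of $d$, and add an arrow from its last vertex to its first. Discard all vertices outside the segment and the support. The segment is now a circuit. A shadow from Proposition \ref{prop:circuit} is non-negative at the first vertex, where $d$ vanishes. Hence $\kappa(d)\geq0$.
\end{proof}

Let $i$ be isotropic. If $i$ lies in a fork, we rename the two fork colors so that $0<i<N$. Mutating at all vertices of color $i$ negates the steps at $i$. It also creates an arrow $j\to l$ of step $(\alpha_j,\alpha_i)+(\alpha_i,\alpha_l)$ for any two neighbors $j,l$ of $i$, possibly equal. Then opposite arrows with opposite steps cancel.

Comparing with the definition of $\Gamma$, we see that the result is the covering quiver of the diagram $\sigma_i\Gamma$, in which $s_i$ and $s_{i+1}$ are swapped and $\eta_L,\eta_R$ are unchanged. For $i=N-1$, this \emph{odd reflection} exchanges the heads $B1\leftrightarrow B2$ and $C\leftrightarrow D$. We write $\sigma_id$ for the mutated vector.

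An essential $d$ with $|d|\geq3$ has at least two variables of colors other than $i$, by Lemma \ref{lem:basic}(c). Hence $d\rightsquigarrow\sigma_id$.

Put $n_i=d_i(1)$ and $\lambda(d)=\sum n_i\alpha_i$. We write $\lambda\cdot\lambda'$ for the Euclidean product in which the $\eps_j$ are orthonormal. The \emph{height} $\hgt(d)$ is the number of variables whose color is not a head of type $C$.

\begin{lemma}\label{lem:height}
\begin{enumerate}
\item[(a)] If $i$ is isotropic, then $\hgt(\sigma_id)\le\hgt(d)-\lambda(d)\cdot\alpha_i$.
\item[(b)] If $i$ is not isotropic and $d$ is as in Lemma \ref{lem:line}, then $\lambda(d)\cdot\alpha_i\le0$.
\end{enumerate}
In both cases, equality forces $d$ to be balanced at all vertices of color $i$.
\end{lemma}

\begin{proof}
(a) Summed over the vertices of color $i$, both $\In_v(d)$ and $\Out_v(d)$ give $\sum n_j$, where $j$ runs over the neighbors of $i$. So $n_i$ grows by at most $\sum n_j-2n_i$, with equality only in the balanced case. This number is $-\lambda(d)\cdot\alpha_i$, unless the reflection turns a head $C$ into $D$ or a head $D$ into $C$. In those cases the height changes by a further $n_N$ or $-n_N$ respectively, and the total is again $-\lambda(d)\cdot\alpha_i$.

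(b) Sum the numbers $\gamma_j(d)-d_{v_j}-d_{v_{j+1}}\geq0$ over all lines of color $i$. The result is a positive multiple of $-\lambda(d)\cdot\alpha_i$. For example, at the heads $B1$, $B2$, $C$ it equals $2n_{N-1}-2n_N$, $n_{N-1}-n_N$, $n_{N-1}-2n_N$ respectively. The case of equality follows from \eqref{eq:bal}.
\end{proof}

Towers satisfy $\lambda(d)=0$, while short and sporadic wheels do not.

\subsection{Short and sporadic wheels}

\begin{lemma}\label{lem:grow}
Let $d$ be essential with $|d|\geq3$, and let $i$ be isotropic. Let $d'\le\sigma_id$ be a shadow with $\hgt(d')<\hgt(d)$. Suppose that $d'$ is a wheel or that $|d'|=2$. Then $d$ is a short or sporadic wheel. Moreover, $d$ is a chordless cycle or $d'=\sigma_id$.
\end{lemma}

\begin{proof}
The inequality $d'\le\sigma_id$ is equivalent to $d\le\sigma_id'$. Let $c$ be the common part of $d$ and $d'$ in the colors other than $i$.

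Suppose that $|c|=2$. A vertex $v$ of color $i$ has $m_v>0$ only if it lies on a path $u\to v\to u'$ between the two variables of $c$, and then $m_v=1$. There is at most one such path in each direction. If both exist, they form a square. If only one exists, then $d$ has three variables and contains a cycle. So it is a triangle through an isotropic color, that is, a Serre triangle or a fork triangle. Proper subvectors of these cycles are acyclic, so $d$ is the cycle itself.

Now let $|c|\geq3$, so that $d'$ is a wheel and $\hgt(\sigma_id')>\hgt(d')$. By Lemma \ref{lem:height}(a), $d'$ is not a tower.

We also have $d_i\neq0$. Otherwise the height could only grow by turning a head $C$ into $D$, with $n_N(d')>n_{N-1}(d')$. The only such wheel is the Serre triangle of colors $N,N,N-1$, for which $|c|=2$.

If an isotropic color occurs in a short wheel, then reflecting at it removes that color entirely. So if $d'$ is short, then $i$ does not occur in $d'$, and $i$ is adjacent to the colors of at least two variables of $d'$. Running through the short wheels with this in mind, and then through the sporadic ones, we find exactly the following cases. The letter $l$ is used as in Definition \ref{def:wheels}.

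\smallskip
\begin{center}\small
\begin{tabular}{r|l|l|l}
& $d'$ & $i$ & $\sigma_id'$\\ \hline
1 & Serre triangle of colors $j,j,l$ & adjacent to $j$, not to $l$ & square\\
2 & Serre triangle of colors $j,j,l$ & $\{i,l\}$ is a fork & hexagon\\
3 & triangle of color $N$ at $B2$ & $N-1$ & Serre $4$-cycle at $B1$\\
4 & Serre $4$-cycle at $C$ & $N-2$ & hexagon\\
5 & square & $\{i,l\}$ is a fork & scary wheel\\
6 & hexagon & adjacent to $N-2$ & scary wheel\\
7 & scary wheel, $N=4$ & $\{i,l\}$ is a fork & $X_2$\\
8 & $X_2$ & $2$ & $X_4$\\
9 & square, type $\wA$, $N=4$ & the missing color & $Y_1$ or $Y_1'$\\
10 & $Y_k$ & $d'_i=[k]$ & $Z_k$\\
11 & $Z_k$ & $d'_i=[k]$ & $Y_{k+1}$
\end{tabular}
\end{center}
\smallskip

It remains to show that $d=\sigma_id'$. In rows 1--4, $\sigma_id'$ is a chordless cycle, whose proper subvectors are acyclic. In row 6, we have $0\neq d_i\le1$. In rows 5, 8 and 10, apply \eqref{eq:anti} to $d$ at a non-isotropic body color adjacent to $i$. It reads respectively
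$$
[2][2]\le d_i+1,\qquad[2][3]\le d_i+[2],\qquad[2][k+1]\le d_i+[k].
$$
These force $d_i=[3]$, $[4]$ and $[k+2]$, as required.

In rows 7, 9 and 11, there is an isotropic color $i'$ at distance two from $i$. Let $d''\le\sigma_{i'}d$ be a shadow.
\begin{itemize}
\item In row 7, $d''=(1,d_i,[2],0,1)$. Then \eqref{eq:anti} at the color $2$ gives $[2][2]\le d_i+1$, so $d_i=[3]$.
\item In row 9, $d''=(0,1,d_i,1)$ is contained in a square and $|d''|\geq3$. So $d_i=[2]$.
\item In row 11, $d''_{i'}\le[k]$. Then \eqref{eq:anti} gives $[2][k+1]\le d_i+[k]$, so $d_i=[k+2]$.\qedhere
\end{itemize}
\end{proof}

\subsection{Balanced vectors}

\begin{lemma}\label{lem:balanced}
Non-zero balanced vectors exist only if $\Gamma$ is special. They then have the form $fw^++gw^-$ in type $\wA$, and $fw$ for extended diagrams, where $f,g$ are rational functions of $t$. An odd reflection updates the numbers $h_j$ and leaves $f,g$ unchanged.
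\end{lemma}

\begin{proof}
At a body color $i$, being balanced means that
$$
(t^{s_i}-t^{-s_i})d_{i-1}+(t^{s_{i+1}}-t^{-s_{i+1}})d_{i+1}=(t^{s_i+s_{i+1}}-t^{-s_i-s_{i+1}})d_i.
$$
Next to a head $C$ one must read $[2]d_N$ in place of $d_N$. Next to a head $D$ one must read $d_{N-1}+d_N$ in place of $d_{N-1}$. The general solution of this recursion is $d_j=ft^{-h_j}+gt^{h_j}$. In type $\wA$, a non-zero solution is periodic only if $h_N=0$.

At the heads $B1$, $B2$, $C$, $D$, the equations are respectively
\begin{gather*}
d_{N-1}=d_N,\qquad d_{N-1}=([2]-1)d_N,\qquad d_{N-1}=(t^2+t^{-2})d_N,\\
d_{N-2}=[2]d_{N-1}=[2]d_N.
\end{gather*}
In all four cases, substitution gives $gt^{h_N}=ft^{2\eta_R-h_N}$. By symmetry, the left head gives $f=g$. So $h_N=\eta_R$ and $d=fw$.

On balanced vectors, $\sigma_i$ is linear. Away from the heads it replaces $d_i$ by $[2]d_{i-1}-d_i$, which amounts to replacing $h_i$ by $h_{i-1}+h_{i+1}-h_i$. At a head $C$ or $D$ it exchanges $w_{N-1}=t^2+t^{-2}$ and $w_{N-1}=1$.
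\end{proof}

Odd reflections permute the parity sequence arbitrarily. Up to the symmetry $(s,\eta)\mapsto(-s,-\eta)$, which reverses the levels, they bring every special diagram to one of the following \emph{standard} forms. Exponents denote repetition.
\begin{enumerate}
\item[(i)] Type $\wA$ with $s=(+^n,-^n)$. Here we put $w=w^+$.
\item[(ii)] Two heads of type $B$, the right one being $B2$.
\item[(iii)] $\eta_L=1$, $\eta_R=-1$ and $s=(-^n,+^n)$. Both heads are $C$.
\item[(iv)] $\eta_L=\eta_R=1$ and $s=(+^{n+1},-^{n-1})$. The heads are $D$ and $C$.
\end{enumerate}

In (i)--(iii), $w$ is a chordless cycle, and it is a circuit because it is balanced. It runs to the right through the vertices $(j,-h_j)$. In (ii) and (iii) it returns through the vertices $(j,h_j)$.

In (iv), $w$ is such a cycle through $(1,0)$, together with the chord $(2,-1)\to(2,1)$ and the path $(2,1)\to v\to(2,-1)$, where $v=(0,0)$. Mutation at $v$ cancels the chord and makes $w-e_v$ a circuit. For balanced $d$, all $\kappa_j(\mu_vd)$ are equal by \eqref{eq:bal}, so Remark \ref{rem:step} applies.

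\begin{lemma}\label{lem:tower}
Let $\Gamma$ be standard.
\begin{enumerate}
\item[(a)] If $d=fw$ has at least two variables outside $t^pw$, then $d\rightsquigarrow d+\kappa^{(p)}t^pw$, where
$$
\sum_p\kappa^{(p)}t^p=(t-t^{-1})^2f.
$$
\item[(b)] Let $fw$ be finitely supported, and non-negative outside $t^pw$. Then either $f\in\mathbb Q\,t^p$, or $fw$ has a non-zero entry of every color outside $t^pw$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $p=0$.

(a) By Proposition \ref{prop:circuit} and Remark \ref{rem:step}, we only need to compute $\kappa$. Since $d$ is balanced, we may use any edge. Take $(j-1,-h_{j-1})\to(j,-h_j)$ with $j-1,j$ in the body.

Each vertex adjacent to the circuit closes up one or two of its arcs into triangles, $4$-cycles or a hexagon. The arcs closed up by vertices of head colors contain no edge of the body. Our edge lies on exactly two arcs, namely those of $(j,2s_j-h_j)$ and $(j-1,-2s_j-h_{j-1})$. Therefore $\kappa$ is the constant term of
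$$
t^{h_j}(t^{-2s_j}-1)d_j+t^{h_{j-1}}(t^{2s_j}-1)d_{j-1}.
$$
For $d_j=ft^{-h_j}+gt^{h_j}$, the terms with $g$ cancel and this expression equals $(t-t^{-1})^2f$.

(b) If $f$ has a pole at $\infty$, then in each color the highest vertex of $fw$ lies above $w$. If $f$ has a pole at $0$, the lowest vertex lies below $w$. Suppose that it has neither. In (i), (iii) and (iv), $f=(fw)_0$ is a Laurent polynomial, hence a constant. In (ii), we have $(fw)_N=\alpha t^{1/2}+\beta t^{-1/2}$. Then $(fw)_{N-1}=([2]-1)(fw)_N$ has the coefficients $\beta-\alpha$ and $\alpha-\beta$ at the levels $\pm\frac12$. These vertices lie outside $w$, so $\alpha=\beta$.
\end{proof}

\subsection{Proving Theorem \ref{thm:class}}

Let $D_\circ$ denote $D$ of a chordless cycle. It has dimension one in each weight $-1,-2,\dots$. We first prove the following statement by induction on the height, for all diagrams at once:
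\begin{equation}\label{eq:claim}
\text{an essential $d$ with $|d|\geq3$ is a wheel, and $D(d)$ embeds in $D_\circ$.}
\end{equation}

\smallskip\noindent\emph{Case 1: $d$ is a Serre wheel.} There is nothing to prove.

\smallskip\noindent\emph{Case 2: for some isotropic $i$, there is a shadow $d'\le\sigma_id$ of smaller height than $d$.} By induction and Lemma \ref{lem:grow}, $d$ is a short or sporadic wheel. If it is not a chordless cycle, then $d'=\sigma_id$. Every shadow then has smaller height than $d$, so by the same lemma it equals $\sigma_id$. Hence $D(d)$ embeds in $D(\sigma_id)$, and we conclude by induction.

\smallskip\noindent\emph{Case 3: neither of the above.} For isotropic $i$, a shadow exists and has height at least $\hgt(d)$. So Lemma \ref{lem:height} gives $\lambda(d)\cdot\alpha_i\le0$ for all colors $i$. Then $\lambda(d)\cdot\lambda(d)=\sum n_i\,\lambda(d)\cdot\alpha_i\le0$, so $\lambda(d)=0$. All the inequalities are therefore equalities. This means that $d$ is balanced, that $\hgt(\sigma_id)=\hgt(d)$, and that $\sigma_id$ is the only shadow. So $D(d)$ embeds in $D(\sigma_id)$.

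The essential vector $\sigma_id$ again has $\lambda=0$, so it cannot fall under Case 1 or 2. We may thus apply odd reflections to $d$ freely. By Lemma \ref{lem:balanced}, $\Gamma$ is special, and odd reflections take towers to towers.

In type $\wA$, write $d=fw^++gw^-$. The support is connected, so $y+h_i$ has constant parity on it. The Laurent polynomial $d_1-t^{s_1}d_0=(t^{-s_1}-t^{s_1})f$ vanishes at $t=1$, because $\lambda(d)=0$. By parity it also vanishes at $t=-1$. So $f$ is a Laurent polynomial, and likewise $g$.

Reflecting repeatedly at a strict local minimum of $h$ sends all $h_i$ to $+\infty$. This pulls $fw^+$ and $gw^-$ apart, while the support must stay connected. Hence $f=0$ or $g=0$. Reversing the cyclic order if necessary, we may assume $g=0$.

In all types, we may now assume that $\Gamma$ is standard and $d=fw$. The Laurent polynomial $(t-t^{-1})^2f$ is non-zero and vanishes at $t=1$. So $\kappa^{(p)}<0$ for some $p$. We apply Lemma \ref{lem:tower}(b).

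Suppose first that $d=\alpha t^pw$ for a positive integer $\alpha$. Mutating at a vertex of the cycle makes its entry $0$ and shortens the cycle. (In (iv) we begin with the vertex $v$, which produces a chordless cycle.) By Proposition \ref{prop:mut}(a), each step embeds $D$ in the next one. We end with two non-adjacent vertices of multiplicity $\alpha$, for which the ideal is a polynomial ring in $2\alpha$ variables. So $\alpha=1$, and \eqref{eq:claim} holds.

Otherwise $d$ has variables of every color outside $t^pw$. Let $d'\le d+\kappa^{(p)}t^pw$ be any shadow. It involves all colors and has smaller height. By induction, it is a tower or a sporadic wheel.

The sporadic wheels are excluded as follows.
\begin{itemize}
\item In (i), each polynomial $t^{h_i}d'_i$ agrees with $f$ except in the coefficient of $t^p$. But for $Z_k$ and $Y_1'$, the polynomials $d'_0$ and $t^2d'_2$ differ in at least two coefficients.
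\item In (iii), suppose that $d'=t^bX_4=t^b\big(w+(0,1,[2],1,0)\big)$. The color $0$ shows that $f-t^b$ is a multiple of $t^p$. The square $t^b(0,1,[2],1,0)$ would then lie inside the chordless $8$-cycle $t^pw$, which is impossible.
\end{itemize}

So $d'$ is a tower, and $d-d'$ is supported on $t^pw$. It is a multiple of $t^pw$: in (i) because $\lambda(d-d')=0$, and otherwise by Lemma \ref{lem:tower}(b). Thus $d'=f'w$ with $f'=t^b[k]$, and $f$ differs from $f'$ only in the coefficient of $t^p$. Writing subscripts for coefficients, the inequality $d'\le d+\kappa^{(p)}t^pw$ gives
$$
f_p>f'_p,\qquad f_p+f'_p\le f'_{p-2}+f'_{p+2}.
$$
If $f'_p=1$, the left side of the second inequality is at least $3$, which is impossible. So $f'_p=0$, and the right side is at most $1$. Hence $f_p=1$, and $p$ extends the progression $f'$ by one term.

Therefore $d$ is a tower and $d'=d+\kappa^{(p)}t^pw$. This holds for every shadow, so $D(d)$ embeds in $D(d')$. The proof of \eqref{eq:claim} is complete.

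\smallskip\noindent\emph{Non-vanishing.} By \eqref{eq:claim} and Lemma \ref{lem:basic}(b), every $D(d)$ on our covering quivers has weights $\le-1$. Every wheel is linked to a chordless cycle by a chain of the following moves:
\begin{itemize}
\item rows 5--11 of the table;
\item odd reflections of towers;
\item the passage from $[k+1]w$ to $t^{\pm1}[k]w$ given by Lemma \ref{lem:tower}(a);
\item the mutation of $w$ at $v$ in (iv).
\end{itemize}
Each move starts on a covering quiver and leaves at least two variables outside the mutated set. Consider all vectors that agree with the given one outside this set. By Proposition \ref{prop:mut}(b), the bound on their weights passes through each mutation of the move, and the weight $-1$ part of $D$ is preserved. So $D(d)$ is non-zero in weight $-1$ for every wheel $d$. Together with \eqref{eq:DT} and \eqref{eq:claim}, this shows that $T_d$ is one-dimensional of weight $0$.

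\smallskip\noindent\emph{Lowest weights.} Exclude the towers with heads $C,D$, so that all wheels are thin. We claim that each mutation in the moves above either has $m_v(d)=d_v=0$, or satisfies the hypothesis of Proposition \ref{prop:mut}(c).

In rows 5--11, the wheel is balanced at every vertex of color $i$ with $m_v>0$. Towers are balanced everywhere. In the passage from $[k+1]w$ to a shorter tower, $d$ equals $1$ on the circuit and $\kappa=-1$, so $\gamma_j(d)=1$ on every edge. This persists through the induction in Proposition \ref{prop:circuit}, and it bounds each new entry by $1$. The claim follows. Hence $S_d$ has the same lowest weight as for a chordless cycle, namely $1$. \qed

\section{Shuffle realizations}\label{sec:global}

\subsection{Completions}

A closed point of $\operatorname{Spec}\CV_{\bn}$ is a finite multiset in $I\times\BC^\times$. Since $q$ is not a root of unity, we may regard it as a vector $d$ on a disjoint union of copies of the covering quiver. In exponential coordinates, the completion of $\CV_{\bn}$ at this point is the completion of $V_d$.

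\begin{lemma}\label{lem:complete}
The completion of $\oCS_{\bn}$ at this point is the completion of $S_d$.
\end{lemma}

\begin{proof}
For each sequence of colors, \eqref{eq:span} defines a $\CV_{\bn}$-linear map from the ring of all Laurent polynomials to $\CV_{\bn}$. The ideal $\oCS_{\bn}$ is the sum of the images. After completion, the source splits as a product over the preimages of our point. So the factors correspond to the orderings of the multiset. On each factor, $\prod\zeta_{i_ai_b}(z_a/z_b)$ is a unit times the kernel in \eqref{eq:localspan}.
\end{proof}

For a vector $d$ with connected support, let $\mathcal Z_d\subset\operatorname{Spec}\CV_{\bn(d)}$ be the curve obtained by placing the variables at $zq^y$, $z\in\BC^\times$. In each degree there are finitely many such curves, and they are pairwise disjoint.

\subsection{Proving Theorem \ref{thm:main}}

Let $E\in\oCS_{\bn}$, and let $d$ be a wheel. Place the remaining variables generically, so that they are isolated vertices. By Lemma \ref{lem:complete} and the homogeneity of $S_d$, every component of the expansion of $E$ lies in $S_d$. This is a closed condition, so it holds for all values of the remaining variables. Thus $E$ satisfies the wheel conditions.

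We prove the converse by induction on $\bn$. Let $E$ satisfy all wheel conditions. They are preserved when some variables are set equal to scalars. So whenever $\bn=\bn'+\bn''$ with both terms non-zero, induction gives
$$
E\in(\oCS_{\bn'}\otimes\CV_{\bn''})\cap(\CV_{\bn'}\otimes\oCS_{\bn''})=\oCS_{\bn'}\otimes\oCS_{\bn''}.
$$
At a point with disconnected support we have $S_{d'+d''}=S_{d'}\otimes S_{d''}$. By Lemma \ref{lem:complete}, $E$ lies in $\oCS_{\bn}$ locally at all such points. So the class of $E$ in $\CV_{\bn}/\oCS_{\bn}$ is supported on the curves $\mathcal Z_d$.

At the point $z$ of $\mathcal Z_d$, the expansion of $E$ modulo $S_d$ is therefore killed by a power of the ideal of the diagonal. That is, it lies in $T_d[[\bar x]]$. If $d$ is not a wheel, it vanishes by Theorem \ref{thm:class} (or by Lemma \ref{lem:basic}(b) if $|d|\le2$). If $d$ is a wheel, it equals
$$
\tau\cdot\sum_{j\geq0}c_j(z)\,\bar x^j,
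$$
where $\tau$ spans $T_d$ and has degree $\nu(d)$. The wheel condition says that $c_0(z)=0$ for all $z$. The operator $\partial$ acts on the expansion as $z\,\frac{d}{dz}$, so $(j+1)c_{j+1}=zc_j'$. Hence all $c_j$ vanish. Thus $E$ lies in $\oCS_{\bn}$ locally at every point, which proves (a).

For (b), consider the submodule of $\CV_{\bn(d)}/\oCS_{\bn(d)}$ of elements supported on $\mathcal Z_d$. Its completions along the curve are $T_d[[\bar x]]\neq0$, so it contains the class of some $E\notin\oCS$. For any other wheel, the points used in the first paragraph of this proof lie outside $\mathcal Z_d$. So $E$ satisfies all other wheel conditions. By (a), it violates the one at $d$.

Part (c) follows from the last statement of Theorem \ref{thm:class}, which says that $S_d$ has no non-zero elements of degree $\le\nu(d)$. \qed

\subsection{Proving the corollaries}

We use the pairing
$$
\langle e_{i_1,k_1}\cdots e_{i_r,k_r},F\rangle=\text{constant term of }\ \frac{z_1^{k_1}\cdots z_r^{k_r}F(z_1,\dots,z_r)}{\prod_{a<b}\zeta_{i_bi_a}(z_b/z_a)},
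$$
expanded in the region $|z_1|\gg\dots\gg|z_r|$. We also use two results of \cite{N1}, recalled in \cite[\S\S 2.2--2.3]{NT}. First, the orthogonal complement of $K^+$ is $\oCS$. Second, a two-sided ideal $J\subset K^+$ whose orthogonal complement is $\oCS$ equals $K^+$.

\begin{proof}[Proof of Corollary \ref{cor:rel}]
Let $F\in\CV_{\bm}$ and $\rho\in K^+_{\bn}$, and let $e',e''$ be words in the generators. Then $\langle e'\rho e'',F\rangle=\langle\rho,F'\rangle$, where $F'$ is a coefficient of $FG$ in the variables of $e'$ and $e''$. Here $G$ is an invertible series in those variables, with coefficients in $\CV_{\bn}$. Since $\oCS_{\bn}$ is an ideal, it follows that $F$ is orthogonal to the ideal generated by $K^+_{\bn}$ if and only if $F\in\oCS_{\bn}\otimes\CV_{\bm-\bn}$.

Let $J$ be the ideal generated by the components $K^+_{\bn(d)}$ for all wheels $d$. An element orthogonal to $J$ satisfies all wheel conditions, so it lies in $\oCS$ by Theorem \ref{thm:main}(a). Hence $J=K^+$.

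Now take the element $E$ from Theorem \ref{thm:main}(b). By part (a), it lies in $\oCS_{\bn}\otimes\CV_{\bn(d)-\bn}$ for every $\bn<\bn(d)$. So it is orthogonal to the ideal generated by the components of $K^+$ of smaller degree. It is not orthogonal to $K^+$, so the degree $\bn(d)$ is needed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gl}]
The tower $[k]w^\pm$ has $kN$ vertices. It has $kN$ arrows along its $k$ cycles, $(k-1)N$ arrows in the opposite direction, and $(k-1)N_0$ arrows coming from loops. So $\nu([k]w^\pm)=(k-1)(N+N_0)/2$, and the description of $\oCS$ follows from Theorem \ref{thm:main}(a) and (c).

By Theorem \ref{thm:main}(b) for the wheel $[2]w^+$, the conjectured shuffle algebra of \cite{NT} is strictly larger than $\oCS$. So the map is not surjective. The relations imposed in \cite{NT} involve at most $N$ generators each, whereas Corollary \ref{cor:rel} requires a new relation involving $2N$ generators. So the map is not injective.
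\end{proof}

\end{document}
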